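\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Aut}{Aut}
\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\norm#1#2{{\bf N}_{#1}(#2)}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a theorem of Spiga]{A short proof of a theorem of Spiga concerning the enumeration of Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spiga proved that, outside two families of groups, the regular representation of a finite group is self-normalizing in the automorphism group of almost all of its Cayley graphs. He deduced that a conjecture of Babai and Godsil is equivalent to a conjecture of Xu. We give a short proof of his theorem which uses no group theory beyond Lagrange's theorem. It also improves the constant $1/96$ in his estimate to $1/32$, which is best possible.
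\end{abstract}

\maketitle

\section{Introduction}

Throughout, groups and graphs are finite. A subset $S$ of a group $R$ is \textbf{\textit{inverse-closed}} if $S=S^{-1}$. For such a subset, the \textbf{\textit{Cayley graph}} $\Gamma(R,S)$ has the elements of $R$ as vertices, with $g$ adjacent to $h$ when $hg^{-1}\in S$; loops are allowed. We identify $R$ with its group of right translations, so that $R\le\Aut(\Gamma(R,S))$. The graph is a \textbf{\textit{GRR}} (graphical regular representation) if $R=\Aut(\Gamma(R,S))$, and it is \textbf{\textit{normal}} if $R\unlhd\Aut(\Gamma(R,S))$.

Abelian groups of exponent greater than $2$ and generalized dicyclic groups (Definition~\ref{def:dic}) have a non-identity automorphism preserving every inverse-closed subset, and so they have no GRR. For the other groups, Babai, Godsil, Imrich and Lov\'asz predicted that GRRs are typical.

\begin{conjecture}[{\cite[Conjecture 2.1]{BG}}]\label{conj:BG}
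As $R$ ranges over the groups that are neither generalized dicyclic nor abelian of exponent greater than $2$, the proportion of inverse-closed $S\subseteq R$ for which $\Gamma(R,S)$ is a GRR tends to $1$ as $|R|\to\infty$.
\end{conjecture}

One way for $\Gamma(R,S)$ to fail to be a GRR is that a non-identity automorphism of $R$ preserves $S$. Spiga~\cite[Theorem 1.3 and Proposition 2.8]{Spiga} showed that this is rare. Our purpose is to give a short proof of his result, in the following sharper form.

\begin{theorem}\label{thm:main}
Suppose that the group $R$ has order $r$ and is neither generalized dicyclic nor abelian of exponent greater than $2$. Then the proportion of inverse-closed $S\subseteq R$ with $\norm{\Aut(\Gamma(R,S))}{R}>R$ is at most
$$2^{-r/32+(\log_2r)^2}.$$
In particular, it tends to $0$ as $r\to\infty$.
\end{theorem}

The bound in~\cite{Spiga} has $r/96$ in place of $r/32$, and Example~\ref{ex:sharp} shows that $1/32$ cannot be increased. Proposition~\ref{prop:count} makes the same improvement to the more general statement~\cite[Lemma 2.7]{Spiga}, which covers all groups. Conjecture~\ref{conj:BG} has since been proved by Xia and Zheng~\cite{XZ}, but their proof depends on~\cite{Spiga} through~\cite{MMS}, and we do not use it.

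The proof in~\cite{Spiga} reduces to an automorphism of prime order. For the prime $2$ it treats separately the cases where the fixed subgroup has index $2$, $3$, $4$ or at least $5$. It relies on Miller's theorem~\cite{Miller} that an automorphism of a non-abelian group inverts at most three quarters of the elements, and on the structure theorem of Liebeck and MacHale~\cite{LM}. We need no division into cases by order or index, and no structure theorem. The idea is to run the classical translation argument behind Miller's theorem twice, the second time translating by an element that is \emph{fixed but not inverted}. This translation preserves the fixed subgroup. If almost all elements are fixed or inverted, it follows that two cosets cover most of $R$, and this forces $R$ to be generalized dicyclic.

The remaining ingredients are known. Automorphisms that fix or invert \emph{every} element go back to Watkins~\cite{Watkins}. The passage from Lemma~\ref{lem:key} to Proposition~\ref{prop:count} is a count used by Morris, Spiga and Verret~\cite[Section 3]{MSV}, and their Lemma~2.3 contains an estimate similar to our Lemma~\ref{lem:cosets}. The deductions in Section~\ref{sec:proofs} follow~\cite{Spiga}.

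Spiga applied his theorem to the following conjecture of Xu.

\begin{conjecture}[{\cite[Conjecture 1]{Xu}, as formulated in~\cite{XZ}}]\label{conj:Xu}
As $R$ ranges over the groups not of the form $Q_8\times C_2^\ell$, the proportion of inverse-closed $S\subseteq R$ for which $\Gamma(R,S)$ is normal tends to $1$ as $|R|\to\infty$.
\end{conjecture}

The 2019 preprint of~\cite{Spiga} omits the exclusion of $Q_8\times C_2^\ell$. It is necessary, because these groups have no normal Cayley graph at all~\cite[Lemma 5]{WWX}. With this correction, we recover~\cite[Theorem 1.5]{Spiga}.

\begin{theorem}\label{thm:equiv}
Conjectures~$\ref{conj:BG}$ and~$\ref{conj:Xu}$ are equivalent.
\end{theorem}

\section{Group automorphisms}

\begin{definition}\label{def:dic}
We write $\iota$ for the permutation $x\mapsto x^{-1}$ of a group $R$; it is an automorphism exactly when $R$ is abelian.

Let $A$ be an abelian subgroup of index $2$ in $R$ and of exponent greater than $2$. We say that $R$ is \emph{generalized dicyclic} over $A$ if some $x\in R\setminus A$ of order $4$ satisfies $x^{-1}bx=b^{-1}$ for all $b\in A$. In this case $\bar\iota_A$ denotes the automorphism given by $b\mapsto b$ and $bx\mapsto bx^{-1}=(bx)^{-1}$, for $b\in A$.
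\end{definition}

\begin{lemma}\label{lem:cosets}
Let $X$ and $Y$ be right cosets of proper subgroups of $R$. If $|X\cup Y|>3|R|/4$, then $X$ and $Y$ are the two cosets of one subgroup of index $2$.
\end{lemma}

\begin{proof}
Say $|X|\ge|Y|$. Then $|X|>|R|/3$, so $X$ is a coset of a subgroup $H$ of index $2$. Let $X'$ be the other coset of $H$. The set $Y\cap X'$ has more than $|R|/4=|H|/2$ elements and, being a non-empty intersection of right cosets, it is a coset of a subgroup of $H$. By Lagrange's theorem, $Y\cap X'=X'$. Since $|Y|\le|R|/2$, we get $Y=X'$.
\end{proof}

\begin{lemma}\label{lem:key}
Let $\varphi$ be a non-identity automorphism of $R$, and let
$$M:=\{x\in R\mid x^\varphi\notin\{x,x^{-1}\}\}.$$
If $|M|<|R|/8$, then one of the following holds:
\begin{enumerate}
\item\label{it:ab} $R$ is abelian of exponent greater than $2$ and $\varphi=\iota$;
\item\label{it:dic} $R$ is generalized dicyclic over the fixed subgroup $A$ of $\varphi$, and $\varphi=\bar\iota_A$.
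\end{enumerate}
\end{lemma}

\begin{proof}
Put $A:=\{x\in R\mid x^\varphi=x\}$ and $N:=\{x\in R\mid x^\varphi\ne x^{-1}\}$. Thus $A$ is a proper subgroup of $R$ and $M=N\setminus A$. If $N$ is empty, then~\eqref{it:ab} holds, so we assume $N\neq\emptyset$.

For $g\in N$, let
$$T_g:=\{x\in R\mid x^{-1}g^{-1}x=g^\varphi\}.$$
This set is either empty or a right coset of $\cent Rg$. It does not contain $1$, so in the second case $\cent Rg\ne R$. In particular, $|T_g|\le|R|/2$. If $\varphi$ inverts both $x$ and $gx$, then $g^\varphi=(gx)^\varphi(x^\varphi)^{-1}=x^{-1}g^{-1}x$. Therefore
\begin{equation}\label{eq:cover}
R=T_g\cup N\cup g^{-1}N\qquad\text{for every }g\in N.
\end{equation}
It follows that $|N|\ge|R|/4>|M|$. Hence the set $A\cap N=\{a\in A\mid a^2\ne1\}$ is non-empty.

Now apply~\eqref{eq:cover} to any $a\in A\cap N$. As $N\subseteq A\cup M$ and $a^{-1}A=A$, we obtain
$$R=T_a\cup A\cup M\cup a^{-1}M.$$
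So $|T_a\cup A|\ge|R|-2|M|>3|R|/4$, and in particular $T_a\neq\emptyset$. By Lemma~\ref{lem:cosets}, $|R:A|=2$ and $T_a=R\setminus A$. Since $T_a$ is a right coset of $\cent Ra$ and $a^\varphi=a$, we have shown that
\begin{equation}\label{eq:invert}
\cent Ra=A\quad\text{and}\quad x^{-1}ax=a^{-1}\qquad\text{for all }a\in A\cap N\text{ and }x\in R\setminus A.
\end{equation}

Fix $a\in A\cap N$ and, using $|A|+|M|<|R|$, fix $x\in R\setminus(A\cup M)$. If $b\in A$ and $b^2=1$, then $b$ commutes with $a$, so $(ab)^2=a^2\ne1$. By~\eqref{eq:invert}, conjugation by $x$ inverts the commuting elements $a$ and $ab$, and so it inverts $b$. Thus conjugation by $x$ inverts every element of $A$. Hence $A$ is abelian, and its exponent exceeds $2$ because $a^2\neq1$. Finally, $x^\varphi=x^{-1}\ne x$ by the choice of $x$, while $x^2\in A$ gives $x^2=(x^2)^\varphi=x^{-2}$. So $x$ has order $4$ and $(bx)^\varphi=bx^{-1}$ for all $b\in A$. This is~\eqref{it:dic}.
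\end{proof}

\begin{definition}
The sets $\{x,x^{-1}\}$, for $x\in R$, partition $R$. We call them \emph{inverse classes} and denote their number by $\mathbf c(R)$. The inverse-closed subsets of $R$ are the unions of inverse classes, so there are $2^{\mathbf c(R)}$ of them.
\end{definition}

\begin{proposition}\label{prop:count}
Let $\varphi$ be a non-identity automorphism of $R$. Unless part~\eqref{it:ab} or part~\eqref{it:dic} of Lemma~$\ref{lem:key}$ holds, $R$ has at most $2^{\mathbf c(R)-|R|/32}$ inverse-closed subsets that are $\varphi$-invariant.
\end{proposition}

\begin{proof}
The automorphism $\varphi$ permutes the inverse classes, and the number of subsets in question is $2^k$, where $k$ is the number of cycles of this permutation. Let $m$ be the number of classes that it moves. Their union is $M$, so $m\ge|M|/2\ge|R|/16$ by Lemma~\ref{lem:key}. These classes lie in at most $m/2$ cycles, and hence $k\le\mathbf c(R)-m/2\le\mathbf c(R)-|R|/32$.
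\end{proof}

\begin{example}\label{ex:sharp}
Let $R=D_8\times C_4\times C_2^\ell$, where $D_8$ is dihedral of order $8$, and let $(d,c,e)^\varphi=(d,c^{-1},e)$. Then $M$ consists of the $|R|/8$ triples in which both $d$ and $c$ have order $4$. They form $|R|/16$ inverse classes, which $\varphi$ interchanges in pairs. So exactly $2^{\mathbf c(R)-|R|/32}$ inverse-closed subsets $S$ are $\varphi$-invariant, and for each of them $\varphi\in\norm{\Aut(\Gamma(R,S))}R\setminus R$. The group $R$ has a non-central involution, so it is neither abelian nor generalized dicyclic. As $\ell$ is arbitrary, the constant $1/8$ in Lemma~\ref{lem:key} and the constant $1/32$ in Proposition~\ref{prop:count} and Theorem~\ref{thm:main} are best possible.
\end{example}

\section{Proofs of Theorems~$\ref{thm:main}$ and~$\ref{thm:equiv}$}\label{sec:proofs}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
Suppose that $\norm{\Aut(\Gamma(R,S))}R>R$. Since $R$ is transitive, this normalizer contains a non-identity element $\varphi$ fixing the vertex $1$. Write $\rho_g$ for right translation by $g$. The permutation $\varphi^{-1}\rho_g\varphi$ is a right translation sending $1$ to $g^\varphi$, so $\rho_g\varphi=\varphi\rho_{g^\varphi}$. That is, $(xg)^\varphi=x^\varphi g^\varphi$ for all $x,g\in R$, and $\varphi\in\Aut(R)$. Moreover $S^\varphi=S$, because $S$ is the neighbourhood of $1$.

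By Proposition~\ref{prop:count}, each non-identity automorphism of $R$ preserves a proportion at most $2^{-r/32}$ of the inverse-closed subsets. Adjoining a new element to a subgroup at least doubles its order, so $R$ is generated by at most $\log_2r$ elements. Hence $|\Aut(R)|\le r^{\log_2r}=2^{(\log_2r)^2}$, and summing over $\varphi$ gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:equiv}$]
Let $\gamma(R)$ and $\nu(R)$ be the proportions of inverse-closed $S\subseteq R$ for which $\Gamma(R,S)$ is a GRR and is normal, respectively. Every GRR is normal, and a normal Cayley graph that is not a GRR has $\norm{\Aut(\Gamma(R,S))}R>R$. So, for the groups in Conjecture~\ref{conj:BG}, Theorem~\ref{thm:main} gives
$$0\le\nu(R)-\gamma(R)\le2^{-|R|/32+(\log_2|R|)^2}.$$
Over these groups, therefore, $\gamma(R)\to1$ if and only if $\nu(R)\to1$. Since $Q_8\times C_2^\ell$ is generalized dicyclic, Conjecture~\ref{conj:Xu} implies Conjecture~\ref{conj:BG}.

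For the converse, it remains to consider the two families that Conjecture~\ref{conj:BG} excludes. For these we quote the same two results as~\cite{Spiga}. For a proportion of the inverse-closed subsets $S$ that tends to $1$ as $|R|\to\infty$, the group $\Aut(\Gamma(R,S))$ equals
\begin{itemize}
\item $R\rtimes\langle\iota\rangle$, if $R$ is abelian~\cite[Theorem 1.5]{DSV};
\item $R\rtimes\langle\bar\iota_A\rangle$, if $R$ is generalized dicyclic over $A$ and not of the form $Q_8\times C_2^\ell$~\cite[Theorem 1.4]{MSV}.
\end{itemize}
In both cases $R$ is a normal subgroup, so $\nu(R)\to1$ over these families too.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} L. Babai and C. D. Godsil, On the automorphism groups of almost all Cayley graphs, \textit{European J. Combin.} \textbf{3} (1982), 9--15.

\bibitem{DSV} E. Dobson, P. Spiga and G. Verret, Cayley graphs on abelian groups, \textit{Combinatorica} \textbf{36} (2016), 371--393.

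\bibitem{LM} H. Liebeck and D. MacHale, Groups with automorphisms inverting most elements, \textit{Math. Z.} \textbf{124} (1972), 51--63.

\bibitem{Miller} G. A. Miller, Groups which admit automorphisms in which exactly three-fourths of the operators correspond to their inverses, \textit{Bull. Amer. Math. Soc.} \textbf{35} (1929).

\bibitem{MMS} J. Morris, M. Moscatiello and P. Spiga, On the asymptotic enumeration of Cayley graphs, \textit{Ann. Mat. Pura Appl.} \textbf{201} (2022); arXiv:2005.07687.

\bibitem{MSV} J. Morris, P. Spiga and G. Verret, Automorphisms of Cayley graphs on generalised dicyclic groups, \textit{European J. Combin.} \textbf{43} (2015), 68--81.

\bibitem{Spiga} P. Spiga, On the equivalence between a conjecture of Babai-Godsil and a conjecture of Xu concerning the enumeration of Cayley graphs, \textit{Art Discrete Appl. Math.} \textbf{4} (2021); arXiv:1911.09444.

\bibitem{WWX} C. Wang, D. Wang and M. Y. Xu, Normal Cayley graphs of finite groups, \textit{Sci. China Ser. A} \textbf{41} (1998), 242--251.

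\bibitem{Watkins} M. E. Watkins, On the action of non-Abelian groups on graphs, \textit{J. Combin. Theory Ser. B} \textbf{11} (1971), 95--104.

\bibitem{XZ} B. Xia and S. Zheng, Asymptotic enumeration of graphical regular representations, \textit{Proc. London Math. Soc.} \textbf{127} (2023); arXiv:2212.01875.

\bibitem{Xu} M. Y. Xu, Automorphism groups and isomorphisms of Cayley digraphs, \textit{Discrete Math.} \textbf{182} (1998), 309--319.

\end{thebibliography}

\end{document}
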